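# Efficient handlebody automorphisms are tight: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Carvalho's theorem that an efficient representative of an irreducible handlebody automorphism is tight. We add to the transverse measure a small penalty that decreases under the automorphism, and we work with discs of least penalised weight.

## 1. Introduction

Let $H$ be a handlebody of genus $g\ge2$. For each irreducible mapping class of $H$, Oertel [O] constructed representatives with invariant measured laminations $(\Lambda,\mu)$ and $(\Omega,\nu)$, of dimensions two and one, and a growth rate $\lambda>1$. A representative is *efficient* if $\lambda$ is minimal in its class. It is *tight* if every disc in a leaf of $\Lambda$ minimises $\nu$ among discs with the same boundary. Precise definitions are in §2.

**Theorem.** *Every efficient representative of an irreducible mapping class of $H$ is tight. In particular, every irreducible mapping class has a tight representative.*

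**Previous work.** Oertel [O] proved that efficiency implies a weaker incompressibility property. Carvalho [C1] introduced tightness and proved that it implies efficiency. He also proved the converse in genus two, and in higher genus under extra hypotheses. The theorem above is the main result of [C2] (Theorem 1.3), and I know of no other proof.

**What is new.** The contribution of this paper is a simpler proof. We keep the outline of [C2]: start with a tightening disc of least height, enlarge the disc system until it is closed under the automorphism, and pass to an irreducible subsystem. We replace the three technical parts of that argument.

1. To show that the growth rate drops strictly, [C2, §4.3] follows an auxiliary family of surfaces through a sequence of matrices. We instead add a penalty to $\nu$, so that every added disc gives a strict inequality directly.
2. The push-aways, recursive isotopies and stabilisation of [C2, §3 and §4.1] are replaced by choosing one least-weight disc for each new curve. The automorphism is changed only once, at the end.
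3. The incidence moves of [C2, §2], which rest on [C1, Lemma 3.13], are replaced by one surgery along a planar surface.

The first change also avoids a faulty step. Lemma 1.8(II) of [C2], used in its §4.3, asserts that $Nv\le Mv\le\lambda v$ implies $N^pv\le M^pv$ for nonnegative matrices. This fails for
$$M=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad N=\begin{pmatrix}0&0\\0&1\end{pmatrix},\quad v=\begin{pmatrix}1\\1\end{pmatrix},\quad \lambda=1,\quad p=2.$$

We use no lemma from [C1] or [C2]. We rely on Oertel's construction, which defines the objects in the theorem, and on classical topology and Perron–Frobenius theory. Section 3 translates the problem into one about properly embedded discs. The main argument is in §§4–5.

## 2. Definitions

Surfaces are piecewise smooth, and inequalities between vectors are coordinatewise.

A mapping class of $H$ is *irreducible* if it is pseudo-Anosov on $\partial H$ and has no closed reducing surface. A *closed reducing surface* is the nonempty, possibly disconnected, interior boundary of a non-product compression body in $H$ that has exterior boundary $\partial H$ and is invariant up to isotopy.

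A *representative* consists of a map $f$ in the class and the following data.

* A handlebody $H_0$, obtained by removing a collar of $\partial H$, with $H_0\subset\operatorname{int}f(H_0)$. Put $H_n=f^n(H_0)$. The region $P=H_1\setminus\operatorname{int}H_0$ is a product.
* A decomposition of $H_0$ into 0-handles (balls) and 1-handles $E_j\times I$, $1\le j\le k$, where the $E_j$ are essential discs. The discs $E_j\times\{t\}$ are the *dual discs of type $j$*, and the arcs $\{x\}\times I$ are the *fibres*. The map $f^n$ carries this structure to $H_n$.

Two conditions are imposed. First, the decomposition is *admissible*: the 1-handles of $H_1$ meet $H_0$ in slabs $E_j\times[s,t]$, each running through a 1-handle of $H_1$ from end to end, compatibly with dual discs and fibres. Thus a dual disc of $H_1$ of type $i$ meets $H_0$ in dual discs; let $M_{ij}$ be the number of type $j$. Second, the matrix $M$ is irreducible.

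The *growth rate* $\lambda$ is the spectral radius of $M$. Fix $\nu_1,\dots,\nu_k>0$ with $\sum_jM_{ij}\nu_j=\lambda\nu_i$.

**Oertel's construction** ([O], recalled in [C1, §1.1] and [C2, §1.2]). Every irreducible class has representatives, and they have $\lambda>1$. Each can be normalised, by an isotopy preserving the conditions above and the matrix $M$, so that the $H_n$ exhaust $\operatorname{int}H$ and determine mutually transverse invariant measured laminations with these properties:

* The leaves of $\Lambda$ are open discs, and $\Lambda$ meets each $H_n$ in dual discs.
* $\Omega=\bigcap_n H_n$, and $\nu$ gives the set of fibres of the $j$-th 1-handle of $H_n$ total mass $\lambda^n\nu_j$.

A compact immersed surface $S$ is *transverse to $\Omega$* if, for all large $m$, it misses the 0-handles of $H_{-m}$ and is transverse to the fibres. Its measure $\nu(S)$ is the integral over these fibres of the number of intersections with $S$. We have $\nu(f(S))=\lambda\nu(S)$.

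The representative is *tight* if $\nu(\Delta')\le\nu(\Delta)$ whenever $\Delta'$ is a disc in a leaf of $\Lambda$ and $\Delta$ is a disc transverse to $\Omega$ with $\partial\Delta=\partial\Delta'$. We allow $\Delta$ to be immersed.

## 3. Two reductions

Fix a representative $f$ of an irreducible class.

Call a surface *$m$-regular* if it meets $H_{-m}$ in finitely many dual discs. Its measure is the sum of the measures of those discs. An $m$-regular surface is also $(m+1)$-regular, and its image under $f$ is $(m-1)$-regular.

For $m\ge0$, an *$m$-shortcut* is an $m$-regular properly embedded disc $D\subset H_1$ such that, for some $j$, the curve $\partial D$ is isotopic in $\partial H_1$ to $f(\partial E_j)$ and $\nu(D)<\lambda\nu_j$.

**Lemma 1.** *If $f$ is not tight, there is an $m$-shortcut for some $m\ge 0$.*

*Proof.* Take $\Delta,\Delta'$ as in the definition, with $\nu(\Delta)<\nu(\Delta')$. After pushing $\Delta$ off $\partial H$ and applying a power of $f$, both discs lie in $\operatorname{int}H_1$. Then $\Delta'$ lies in a dual disc $E$ of $H_1$, say of type $j$. The singular disc $\Sigma=(E\setminus\Delta')\cup\Delta$ has $\nu(\Sigma)<\lambda\nu_j$.

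Take $m$ large. In each 1-handle of $H_{-m}$, choose an interior fibre meeting $\Sigma$ at most the average number of times. A small perturbation makes these intersections distinct and transverse without increasing their number. (At a point of the seam $\partial\Delta$, the disc $\Sigma$ either crosses the fibre or can be pushed off it.) By an ambient isotopy, expand thin tubes around these fibres until they fill the 1-handles. Now $\Sigma$ meets $H_{-m}$ in distinct dual discs $d_1,\dots,d_s$, each covered once, of total measure $w<\lambda\nu_j$.

To make $\Sigma$ embedded, we follow the proof of Dehn's lemma in [SW] and keep track of the measure. Take a regular neighbourhood of $\Sigma$, lift $\Sigma$ to a connected double cover if there is one, and repeat. Choose each neighbourhood to meet the preimage of $H_{-m}$ in $s$ thin slabs, one around each lifted $d_i$. The process stops at a neighbourhood whose boundary consists of spheres.

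The lifted curve $\partial\Sigma$ divides one of these spheres into two discs. Together they contain at most two parallel copies of each $d_i$, so one of them has measure at most $w$. Project that disc down one cover at a time. Each projection creates only double circles, and these miss the slabs. The usual surgery that removes them only reglues or discards pieces, so it does not increase the measure. The resulting embedded disc is an $m$-shortcut. ∎

Let $F\subset H_1$ be a properly embedded disc transverse to $\partial H_0$. Its *outer part* is the component of $F\cap P$ containing $\partial F$. The *children* of $F$ are the boundary circles of the outer part that lie on $\partial H_0$ and are essential there. They bound pairwise disjoint subdiscs of $F$.

The next lemma is Oertel's way of producing representatives, in the form we need.

**Lemma 2.** *Let $c_1,\dots,c_r$, with $r\ge1$, be disjoint essential curves on $\partial H_0$. Let $F_1,\dots,F_r$ be disjoint properly embedded discs in $H_1$, transverse to $\partial H_0$, with $\partial F_i=f(c_i)$. Suppose each child of each $F_i$ is labelled by an index $j$ such that it is isotopic to $c_j$. Let $N_{ij}$ count the children of $F_i$ labelled $j$.*

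*If $Nu\le\lambda'u$ for some vector $u>0$, then the class of $f$ has a representative with growth rate at most $\lambda'$ and with at most $3g-3$ one-handles.*

*Proof.* From each isotopy class keep just one $c_j$, with $u_j$ smallest, and relabel the children accordingly. The inequality persists, and at most $3g-3$ indices remain. Pass to a minimal nonempty set of indices closed under taking labels of children. Every $F_i$ has a child, because $\partial F_i$ is not null-homotopic in $P$. So $N$ is now irreducible, and its spectral radius is at most $\lambda'$.

The boundary circles of the outer parts on $\partial H_0$ are null-homotopic in $H_1$, hence in $H_0$. Redefine the $F_i$ by capping these circles with disjoint discs in $H_0$, and push the inessential caps out of $H_0$. The caps labelled $j$ are mutually parallel, so they are interior levels of a product $D_j\times I\subset H_0$. These products can be taken disjoint.

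The disc systems $\{f(D_j)\}$ and $\{F_j\}$ have isotopic boundaries, so they are isotopic in $H_1$. Hence $f$ is isotopic to a map $h$ with $h(H_0)=H_1$ that sends each $D_j\times I$ to a thin product neighbourhood of $F_j$, compatibly with the product structures. This is an admissible system of 1-handles with matrix $N$.

It remains to see that the complementary pieces of $H_0$ are balls. Let $Y$ be the union of those that are not, and suppose $Y\neq\emptyset$. Each component of $Y$ is $\pi_1$-injective in $H$ and misses every $h(D_j\times I)$, so $Y\subset\operatorname{int}h(Y)$.

Now $H_1\setminus\operatorname{int}Y$ is a compression body, and cutting it along the discs $F_j$ gives compression bodies. Thus $h(Y)\setminus\operatorname{int}Y$ is a union of compression bodies, with exterior boundary $h(\partial Y)$ and interior boundary $\partial Y$. These two surfaces are homeomorphic, whereas any essential compression lowers the sum of the squares of the genera of the components. So the region between them is a product. Then $\partial Y$ is a closed reducing surface, a contradiction. ∎

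## 4. The penalised weight

Assume that $f$ is not tight. **Fix the least $m\ge0$ for which an $m$-shortcut exists.**

**Walls.** We choose the dual discs $E_j$ so that
$$\mathcal E:=E_1\cup\dots\cup E_k\ \subset\ W:=f(\mathcal E).\tag{1}$$
To do so, choose for each $j$ a slab in which $E_j\times I$ crosses some 1-handle $f(E_{\sigma(j)}\times I)$. One exists because $M$ has no zero column. The slab defines a continuous map $\phi_j\colon I\to I$ with $E_j\times\{\phi_j(t)\}\subset f(E_{\sigma(j)}\times\{t\})$. Brouwer's theorem on $I^k$ gives numbers with $t_j=\phi_j(t_{\sigma(j)})$ for all $j$. Rename $E_j\times\{t_j\}$ as $E_j$.

**The penalty.** Choose a finite graph $K_0\subset\partial H_0$, disjoint from the 1-handles, whose complement in $\partial H_0$ consists of open annuli with cores $\partial E_j$. A spine of the part of $\partial H_0$ outside the 1-handles will do. Put
$$K=\bigcup_{n\le0}f^n(K_0),\qquad\text{so that}\qquad f^{-1}(K)=K\setminus K_0\subset H_{-1}.\tag{2}$$
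An $m$-regular surface misses $f^n(K_0)$ for $n\le-m$, so only a finite part of $K$ matters.

From now on, a *regular disc* is a properly embedded $m$-regular disc in $H_1$, transverse to $K$ and to $\partial H_0$. It is *free* if its interior misses $W$. For a parameter $\varepsilon\ge0$, define the *weight* of a regular disc, or of an $m$-regular subdisc of one, by
$$A(D)=\nu(D)+\varepsilon\,|D\cap K|.$$
Weights are nonnegative integer combinations of finitely many positive numbers. Hence every nonempty set of weights has a least element.

The following exchange argument is standard for least-area and least-weight surfaces; compare [MY, JR].

**Lemma 3.** *Let $\mathcal F$ be a finite union of disjoint regular discs, and let $D$ be a regular disc with $\partial D\cap\mathcal F=\emptyset$. There is a regular disc $D'$ satisfying one of the following:*

*(a) $\partial D'=\partial D$, $D'\cap\mathcal F=\emptyset$ and $A(D')\le A(D)$;*

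*(b) $D'\cap\mathcal F=\partial D'=\partial F$ and $A(D')<A(F)$, for some disc $F$ of $\mathcal F$.*

*If $D$ and the discs of $\mathcal F$ are free, so is $D'$.*

*Proof.* Perturb $D$, keeping its weight, so that $D\cap\mathcal F$ consists of transverse circles missing $H_{-m}\cup K$. We induct on their number. If there are none, (a) holds. Otherwise each circle bounds a subdisc of $D$ and a subdisc of $\mathcal F$. Let $w$ be the least weight of all these subdiscs.

If a subdisc of $\mathcal F$ has weight $w$, so does an innermost one. Substitute it for the subdisc of $D$ with the same boundary, and push it off $\mathcal F$. This reduces the number of circles without increasing $A(D)$.

Otherwise some innermost subdisc $D_0\subset D$ has weight $w$, and the subdisc $F_0\subset F\subset\mathcal F$ with the same boundary is strictly heavier. Pushing the interior of $(F\setminus F_0)\cup D_0$ off $F$ gives (b).

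Both operations use only slightly displaced pieces of the given discs, so they preserve freeness. ∎

Call an essential curve $c\subset\partial H_0\setminus\mathcal E$ *old* if it is isotopic in $\partial H_0$ to some $\partial E_j$, and *new* otherwise. For a new curve $c$, let $a(c)$ be the least weight of a free disc bounded by $f(c)$, with $a(c)=\infty$ if there is none.

Two disjoint isotopic new curves cobound an annulus, and this annulus misses $\mathcal E$ because the curves are new. Sliding across its image under $f$ changes neither weight nor freeness. Hence
$$a(c)=a(c')\quad\text{for disjoint isotopic new curves }c,c'.\tag{3}$$

Here is the key estimate.

**Lemma 4.** *Let $c$ be a child of a free disc $F$, and let $C\subset F$ be the subdisc it bounds.*

*(a) If $c$ is old, then $\nu_j\le A(C)$ for some $j$ with $\partial E_j$ isotopic to $c$.*

*(b) If $c$ is new, then $a(c)+\varepsilon\le\lambda A(C)$.*

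*Proof.* If $m=0$, then $C$ is a dual disc of $H_0$, so $c$ is old and (a) holds. Assume $m\ge1$. We first find a properly embedded disc $C'\subset H_0$ such that
$$\partial C'=c,\qquad C'\cap W=\emptyset,\qquad C'\cap H_{-1}\text{ is a union of components of }C\cap H_{-1}.\tag{4}$$

Suppose $F\cap P$ has a component $Q$ other than the outer part. Since $\partial Q\subset\partial H_0$ and $H_2(P,\partial H_0;\mathbb Z/2)=0$, the surface $Q$ cuts off from $P$ a compact region $Z$ missing $\partial H_1$. Choose $Q$ with $Z$ minimal under inclusion.

The outer part of $F$ and every component of $W\cap P$ reach $\partial H_1$ and miss $Q$, so they miss $Z$. With minimality, this gives $Z\cap F=Q$ and $Z\cap W=\emptyset$. By (1), the surface $R=Z\cap\partial H_0$ lies in $\partial H_0\setminus\mathcal E$. It is therefore **planar**, because the 0-handles are balls. Also $\partial R=\partial Q$.

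Let $q$ be the circle of $\partial Q$ that is outermost in $F$, and let $R_0$ be the component of $R$ containing $q$. Cap the other boundary circles of $R_0$ with the subdiscs they bound in $F$. Since $R_0$ is planar, the result is a disc. Substitute it for the subdisc of $F$ bounded by $q$, and push $R_0$ slightly into $H_0$.

The new disc is embedded, its interior misses $W$, and it has the same outer part. It meets $P$ in fewer components, and inside $H_{-1}$ we have only discarded pieces. Repeat until only the outer part remains in $P$. The subdisc then bounded by $c$ satisfies (4).

By (4), the disc $f(C')\subset H_1$ is $(m-1)$-regular, and $\nu(f(C'))\le\lambda\nu(C)$.

(a) Suppose $c$ is isotopic to $\partial E_j$. By the minimality of $m$, the disc $f(C')$ is not an $(m-1)$-shortcut. Thus $\lambda\nu_j\le\nu(f(C'))\le\lambda A(C)$.

(b) The disc $C'$ misses $\mathcal E$, so $f(C')$ misses $W$. After a perturbation into general position it is a free disc. Since $c$ is new, it meets $K_0$. By (2) and (4),
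$$|f(C')\cap K|=|C'\cap(K\setminus K_0)|\le|C\cap K|-1 .$$
Therefore $a(c)\le\lambda\nu(C)+\varepsilon|C\cap K|-\varepsilon\le\lambda A(C)-\varepsilon$. ∎

## 5. Proof of the theorem

Suppose $f$ is not tight, and keep the notation of §4. We construct a representative with smaller growth rate.

**Step 1: improve one disc.** Take an $m$-shortcut $D$, and move its boundary to a close parallel copy of the corresponding curve $f(\partial E_j)$. Apply Lemma 3 with $\mathcal F=W$ and $\varepsilon=0$. In case (a), slide the boundary of the resulting disc back onto $f(\partial E_j)$. In either case, after renumbering, we obtain a free disc $\Delta$ with
$$\partial\Delta=f(\partial E_1),\qquad\nu(\Delta)<\lambda\nu_1 .$$
**Fix $\varepsilon>0$ so small that $A(\Delta)<\lambda\nu_1$.**

Put $c_j=\partial E_j$ for $1\le j\le k$. Let $F_1$ be a free disc of least weight bounded by $f(c_1)$, and put $F_j=f(E_j)$ for $2\le j\le k$. These discs are disjoint, and $A(F_1)<\lambda\nu_1$.

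**Step 2: close up the system.** Suppose we have disjoint curves $c_1,\dots,c_r$ and disjoint discs $F_1,\dots,F_r$ with $\partial F_i=f(c_i)$, such that:

* for $i\notin\{2,\dots,k\}$, the disc $F_i$ is free and has least weight among free discs with its boundary;
* for $j>k$, the curve $c_j$ is a new child of one of the discs.

Step 1 provides this with $r=k$. If some $F_i$ has a child that is not isotopic to any $c_j$, call that child $c_{r+1}$. It is new, so $F_i$ is one of the free discs. It misses $c_1,\dots,c_k$, because these lie in $W$. It misses the remaining $c_j$, because they are other components of $(F_1\cup\dots\cup F_r)\cap\partial H_0$.

By Lemma 4(b), $f(c_{r+1})$ bounds a free disc. Take one of least weight and apply Lemma 3, with $\mathcal F$ the union of the free discs already chosen. Those discs have least weight, so case (b) cannot occur. We obtain a free disc $F_{r+1}$ of weight $a(c_{r+1})$, bounded by $f(c_{r+1})$ and disjoint from $\mathcal F$. It also misses $F_2,\dots,F_k\subset W$.

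The added curves are disjoint, essential and pairwise non-isotopic, so the process stops after at most $3g-3$ steps. Every child of every $F_i$ is then isotopic to some $c_j$.

**Step 3: count.** Define a positive vector $v$ by
$$v_j=\nu_j\quad(j\le k),\qquad v_j=\frac{A(F_j)+\varepsilon}{\lambda}\quad(j>k).$$
Label the children of $F_2,\dots,F_k$ by the types of the dual discs they bound. By Lemma 4 and (3), each child $c=\partial C$ of any other $F_i$ can be given a label $j$ with $c$ isotopic to $c_j$ and $v_j\le A(C)$. Let $N$ be the resulting matrix, as in Lemma 2.

For $2\le i\le k$, row $i$ of $N$ is row $i$ of $M$ followed by zeros, so $(Nv)_i=\lambda v_i$. For every other $i$, the children bound disjoint subdiscs of $F_i$, so
$$(Nv)_i\le A(F_i)<\lambda v_i .$$
Thus $\delta=\lambda v-Nv$ is nonnegative, and $\delta_i>0$ for $i\notin\{2,\dots,k\}$. Put
$$u=\sum_{p=0}^{k-1}\lambda^{-p}N^pv>0,\qquad\text{so that}\qquad\lambda u-Nu=\sum_{p=0}^{k-1}\lambda^{-p}N^p\delta .$$

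Every coordinate of the last sum is positive. For $i\notin\{2,\dots,k\}$, use the term $p=0$. For $2\le i\le k$, take a shortest path from $i$ to $1$ in the directed graph of the irreducible matrix $M$. It has length $p\le k-1$ and uses only rows $2,\dots,k$. Hence $(N^p)_{i1}>0$, and so $(N^p\delta)_i>0$.

Therefore $Nu\le\lambda'u$ for some $\lambda'<\lambda$. By Lemma 2, $f$ is not efficient. This proves the first assertion.

**Existence.** It remains to see that efficient representatives exist, by the usual finiteness argument (compare [BH]). Lemma 2, applied with $F_j=f(E_j)$ and $u_j=\nu_j$, replaces any representative by one with $k\le3g-3$ and no larger growth rate.

Each nonzero entry $M_{ij}$ of an irreducible nonnegative integer $k\times k$ matrix lies on a cycle of some length $p\le k$. Hence $M_{ij}\le(M^p)_{ii}\le\lambda^k$. So only finitely many such matrices with $k\le3g-3$ have spectral radius below a given bound. The minimal growth rate is therefore attained, and any representative attaining it is tight. ∎
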